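\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\radii}{\mathcal{R}}
\newcommand{\allradii}{\mathcal{R}_{full}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\good}{\mathfrak{P}_{good}}
\newcommand{\bad}{\mathfrak{P}_{bad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zmod}[1]{\Z/#1\Z}
\newcommand{\units}[1]{(\Z/#1\Z)^\times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{Gauss}{The Gauss sum estimates}
\newtheorem*{Weil}{The Weil--Sali\'e bound}
\newtheorem*{Marc}{The Marcinkiewicz theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{question}{Question}[section]

\title{Discrete spherical averages over sparse sequences via the delta symbol}
\author{Claude}
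\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hughes's theorem on the $\ell^p(\Z^d)$-boundedness, $d\geq4$, of the discrete spherical maximal function over radii whose squares occupy few residue classes modulo most primes. The delta symbol expands the sphere exactly into Gaussians twisted by Ramanujan sums, and these are controlled by the Hardy--Littlewood maximal theorem and Plancherel's theorem. The proof needs no approximation formula, error term, transference principle or Euclidean spherical maximal theorem. It also shows that Hughes's lacunarity hypothesis can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The discrete spherical maximal function}
Let $d\geq4$ and $\allradii:=\{r>0:r^2\in\N\}$. For $r\in\allradii$, write $N_d(r)$ for the number of $y\in\Z^d$ with $|y|=r$. Given $\radii\subseteq\allradii$, we study the operators
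\[
A_rf(x):=\frac1{N_d(r)}\sum_{y\in\Z^d,\ |y|=r}f(x-y),
\qquad
A^*_\radii f:=\sup_{r\in\radii}|A_rf| .
\]
They are arithmetic counterparts of Stein's spherical means and maximal function \cite{Stein}. Following work of Magyar \cite{Mag97}, Magyar--Stein--Wainger \cite{MSW} proved that for $d\geq5$ the full maximal function is bounded on $\ell^p(\Z^d)$ exactly when $p>\frac d{d-2}$. For $d=4$ it is bounded for no finite $p$.

\subsection{Sparse sequences of radii}
A sequence is lacunary if $r_{j+1}>c\,r_j$ for some fixed $c>1$. In $\R^d$, restricting to such radii gives bounds for all $p>1$, by Calder\'on \cite{Cal} and Coifman--Weiss \cite{CW}. Examples of Zienkiewicz show that this fails in $\Z^d$, for congruence reasons; see \cite{CH}. Hughes \cite{Hug16} obtained the first improvements on the Magyar--Stein--Wainger range, and the first bounds in $\Z^4$, by imposing congruence conditions on the radii. His result is Theorem~\ref{thm:Hughes} below.

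Later, Kesler--Lacey--Mena \cite{KLM} treated all lacunary sequences for $d\geq5$ and $p>\frac{d-2}{d-3}$. Anderson--Madrid \cite{AM} give the range $p>\frac{d+1}{d-1}$, including $d=4$ when $4\nmid r^2$. Neither range contains that of Theorem~\ref{thm:Hughes} when $s$ is small. For highly composite squared radii see \cite{Cook,KLM,LLLS}, and for a conjecture about general sets of radii see \cite{Hug26}.

\subsection{Results of this paper}
For $q\in\N$, let
\[
\Lambda_q:=\{r^2\bmod q:r\in\radii\}\subseteq\Zmod q .
\]
Our purpose is to give a simple proof of the main theorem of \cite{Hug16}.

\begin{thm}[Hughes]\label{thm:Hughes}
Let $d\geq4$ and let $\radii\subset\allradii$ be lacunary. Suppose that every prime belongs to at least one of two sets $\good$ and $\bad$ with the following properties.
\begin{itemize}
\item[{\bf G}:] For $\pr\in\good$ we have $0\notin\Lambda_\pr$ and $\#\Lambda_\pr\lesssim_\epsilon\pr^\epsilon$ for every $\epsilon>0$, uniformly in $\pr$.
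\item[{\bf B}:] There is an $s\in(0,1]$ with $\sum_{\pr\in\bad}\pr^{-s}<\infty$.
\end{itemize}
If $d=4$, suppose also that $2\in\good$. Then $A^*_\radii$ is bounded on $\ell^p(\Z^d)$ whenever $p\geq\frac d{d-(1+s)}$ and $p>\frac{d-1}{d-2}$.
\end{thm}

It is convenient to treat all primes at once. Put
\[
\nu_\pr:=
\begin{cases}
\#\Lambda_\pr/\pr&\text{if $\pr$ is odd and }0\notin\Lambda_\pr,\\
1&\text{otherwise.}
\end{cases}
\]
Theorem~\ref{thm:Hughes} is a special case of the next statement, in which there is no growth condition on the radii.

\begin{thm}\label{thm:general}
Let $d\geq4$ and let $\radii\subseteq\allradii$ be non-empty. If $d=4$, suppose that $r^2$ is odd for all $r\in\radii$. If $\frac{d-1}{d-2}<p\leq2$ and
\begin{equation}\label{eq:hypothesis}
\sum_{\pr}\nu_\pr^{1/p}\,\pr^{1-d/p'}<\infty,
\end{equation}
then $A^*_\radii$ is bounded on $\ell^p(\Z^d)$.
\end{thm}

The proof in \cite{Hug16} starts from Magyar's approximation formula \cite{Mag07}, which rests on the Kloosterman refinement of the circle method. Its main term is factored into three multipliers. These are estimated with the transference principle and periodic multiplier lemma of \cite{MSW}, the Calder\'on, Coifman--Weiss theorem, and Weil's bound. Its error term needs a second argument, using lacunarity and an average bound for Ramanujan sums.

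Of these tools we keep only Weil's bound. We start from an elementary exact identity and never approximate the sphere. A single maximal inequality then covers every modulus, including the large moduli that would otherwise contribute to an error term.

Several ingredients are borrowed. The identity is the delta symbol of Duke--Friedlander--Iwaniec \cite{DFI} and Heath-Brown \cite{HB}, in a Fourier integral form like those in \cite[Chapter~20]{IK} and \cite{MV}. Hughes already notes that \cite{HB} can be used to obtain the approximation formula. Sorting the radii by residue class and applying Weil's bound is the central idea of \cite{Hug16}, and the smallness of Ramanujan sums on average is exploited in \cite{Hug16,KLM}. Gaussian weights fixed on a dyadic block of radii appear in \cite{Mag97,MSW}. Lyall--Magyar--Newman--Woolfitt \cite{LMNW} avoid both asymptotics and transference in their treatment of the full maximal function on $\ell^2$ for $d\geq5$. Our contribution is to estimate the terms of the delta symbol directly as maximal operators.

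\subsection{Notations}
\begin{itemize}
\item $\N=\{1,2,\dots\}$, $\pr$ is always a prime, $\frac1p+\frac1{p'}=1$, and $e(t):=e^{2\pi it}$.
\item $c_q(n):=\sum_{a\in\units q}e(an/q)$ is the Ramanujan sum, and $\bar a$ is the inverse of $a$ modulo $q$.
\item $\widehat f(\xi):=\sum_xf(x)e(-x\cdot\xi)$ on $\Z^d$, and $\widetilde h(t):=\int h(y)e(-ty)\,dy$ on $\R$.
\item $R$ always denotes one of $1,2,4,8,\dots$.
\item Constants implied by $\lesssim$ may depend on $d$ and $p$, and in Theorem~\ref{thm:Hughes} on the constants in {\bf G}. They never depend on $q$, $t$, $R$ or $f$.
\end{itemize}

\subsection{Layout of the paper}
Section~\ref{sec:delta} lists the classical facts we quote, proves the delta symbol identity, and dominates $A^*_\radii$ by simpler operators $M_{q,t}$. Section~\ref{sec:analysis} bounds $M_{q,t}$ in terms of two arithmetic quantities, which are estimated in Section~\ref{sec:arithmetic}. Both theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} contains some remarks.

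\section{Classical machinery and the delta symbol}\label{sec:delta}

\subsection{Classical facts}
The two statements on exponential sums can be found in \cite[Chapters~3, 11 and~12]{IK}.

\begin{Gauss}
If $(a,q)=1$ and $m\in\Z$, then $\sum_{b\bmod q}e\big(\frac{ab^2-mb}q\big)$ has absolute value at most $\sqrt{2q}$. For odd $q$ it equals $\varepsilon_q\sqrt q\,\big(\frac aq\big)\,e\big(-\frac{\overline{4a}\,m^2}q\big)$, where $\varepsilon_q\in\{1,i\}$ depends only on $q$ and $\big(\frac aq\big)$ is the Jacobi symbol.
\end{Gauss}

\begin{Weil}
If $q$ is an odd prime power, $(u,q)=1$, $v\in\Z$ and $j\in\{0,1\}$, then
\[
\Big|\sum_{a\in\units q}\Big(\frac aq\Big)^je\Big(\frac{ua+v\bar a}q\Big)\Big|\leq2\sqrt q .
\]
\end{Weil}

\begin{Marc}[{\cite[Theorem~1.3.2]{Gra}}]
A sublinear operator with weak type $(1,1)$ norm $B_1$ and $\ell^2$ norm $B_2$ has $\ell^p$ norm $\lesssim B_1^{1-2/p'}B_2^{2/p'}$ for $1<p\leq2$.
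\end{Marc}

Jacobi's four square theorem gives $N_4(r)\geq8r^2$ when $r^2$ is odd. For $d\geq5$, apply this to the $\gtrsim r^{d-4}$ points $y\in\Z^{d-4}$ for which $r^2-|y|^2$ is odd and at least $r^2/2$. Thus, for the radii in Theorem~\ref{thm:general},
\begin{equation}\label{eq:count}
N_d(r)\gtrsim r^{d-2}.
\end{equation}

Finally, for a fixed $q\in\N$ set
\[
P_Rf(x):=\Big(\frac qR\Big)^d\sum_{y\in q\Z^d}e^{-\pi|y|^2/R^2}f(x-y),
\qquad
P_*f:=\sup_{R\geq q/2}P_R|f| .
\]
Identify a coset of $q\Z^d$ with $\Z^d$. There $P_R$ is a Gaussian average at scale $R/q\geq1/2$, so $P_*$ is dominated by the Hardy--Littlewood maximal function. Hence $P_*$ is of weak type $(1,1)$ and bounded on $\ell^2(\Z^d)$, uniformly in $q$.

\subsection{The delta symbol}
We include a proof of the version we need.

\begin{lemma}\label{lem:delta}
For each $R$ there are functions $g_{q,R}$ on $\R$, $1\leq q\leq2R$, such that for all $n\in\Z$
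\begin{equation}\label{eq:delta}
R^2\,\one_{n=0}=\sum_{q\leq2R}c_q(n)\int_\R g_{q,R}(t)\,e(tn/R^2)\,dt,
\qquad
|g_{q,R}(t)|\lesssim\Big(1+\frac{q|t|}R\Big)^{-d-2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $w\geq0$ supported in $[1/2,2]$, with $w=1$ on $[1,3/2]$ and $w(1/y)=w(y)$ for $y>0$. Then $W:=\sum_{j\geq1}w(j/R)\geq R/2$. When $n\neq0$, the map $j\mapsto|n|/j$ permutes the positive divisors of $n$, so
\[
W\,\one_{n=0}=\sum_{j\geq1}\one_{j\mid n}\Big[w\Big(\frac jR\Big)-w\Big(\frac{|n|}{jR}\Big)\Big].
\]
Insert $\one_{j\mid n}=j^{-1}\sum_{q\mid j}c_q(n)$, write $j=qk$, and use the symmetry of $w$. This gives
\begin{equation}\label{eq:divisors}
W\,\one_{n=0}=\sum_{q\geq1}\frac{c_q(n)}q\Big[F\Big(\frac Rq\Big)-F\Big(\frac n{qR}\Big)\Big],
\qquad
F(v):=\sum_{k\geq1}\frac{w(|v|/k)}k .
\end{equation}
The function $F$ is smooth, even, and zero on $[-1/2,1/2]$. With $\psi(y):=w(y)/y$, Poisson summation gives $F(v)=v^{-1}\sum_{k\in\Z}\psi(k/v)=\sum_{k\in\Z}\widetilde\psi(kv)$ for $v>0$. Therefore $\Phi:=F-\widetilde\psi(0)$ is a Schwartz function.

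Fix a smooth $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and multiply \eqref{eq:divisors} by $\chi(n/R^2)R^2/W$. The terms with $q>2R$ vanish, because both arguments of $F$ then lie in $[-1/2,1/2]$ on the support of the cutoff. Writing $L:=R/q\geq1/2$, we obtain
\[
R^2\,\one_{n=0}=\sum_{q\leq2R}c_q(n)\,h_{q,R}(n/R^2),
\qquad
h_{q,R}(y):=\frac RW\,\chi(y)\big[L\Phi(L)-L\Phi(Ly)\big].
\]
The identity in \eqref{eq:delta} is now Fourier inversion, with
\[
g_{q,R}(t):=\widetilde{h_{q,R}}(t)=\frac RW\Big[L\Phi(L)\,\widetilde\chi(t)-\int_\R\widetilde\chi(t')\,\widetilde\Phi\Big(\frac{t-t'}L\Big)dt'\Big].
\]
The bound follows from $|L\Phi(L)|\lesssim1$, the rapid decay of $\widetilde\chi$ and $\widetilde\Phi$, and the inequality $1+|t|/L\leq(1+2|t'|)(1+|t-t'|/L)$.
\end{proof}

\subsection{Expanding the sphere}
For $q\in\N$ and $t\in\R$, put $z:=1-2it$ and
\[
\kappa_{\lambda,R}(x):=R^{-d}\,c_q(|x|^2-\lambda)\,e^{-\pi z|x|^2/R^2},
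\qquad
\omega_R:=\Big(1+\frac{q|z|}R\Big)^{-d-2},
\]
where $x\in\Z^d$ and $\lambda\in\Zmod q$. The dependence on $q$ and $t$ is suppressed. Define
\[
M_{q,t}f:=\sup_{R\geq q/2}\ \max_{\lambda\in\Lambda_q}\ \omega_R\,|\kappa_{\lambda,R}*f| .
\]

Given $r\in\radii$, choose $R$ with $r\leq R<2r$. Take $n=|x|^2-r^2$ in \eqref{eq:delta} and multiply by $R^{-d}e^{-\pi n/R^2}$. The result is
\[
R^{2-d}\,\one_{|x|=r}=\sum_{q\leq2R}\int_\R g_{q,R}(t)\,e^{\pi zr^2/R^2}\,\kappa_{r^2,R}(x)\,dt .
\]
Here $|e^{\pi zr^2/R^2}|\leq e^\pi$, and $|g_{q,R}(t)|\lesssim\omega_R$ because $q\leq2R$. By \eqref{eq:count}, every finitely supported $f$ satisfies
\begin{equation}\label{eq:domination}
A^*_\radii f\lesssim\sum_{q=1}^\infty\int_\R M_{q,t}f\,dt .
\end{equation}
The radii now enter only through the sets $\Lambda_q$.

\section{The maximal inequality for one modulus}\label{sec:analysis}

The Fourier coefficients of the periodic factor in $\kappa_{\lambda,R}$ are the Kloosterman sums
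\[
K(q,\lambda;m):=q^{-d}\sum_{b\in(\Zmod q)^d}c_q(|b|^2-\lambda)\,e(-b\cdot m/q),\qquad m\in\Z^d .
\]
We measure this factor in two ways:
\[
\alpha(q):=q^{-d}\sum_{b\in(\Zmod q)^d}\max_{\lambda\in\Lambda_q}|c_q(|b|^2-\lambda)|,
\qquad
\beta(q):=\max_{m\in\Z^d}\sum_{\lambda\in\Lambda_q}|K(q,\lambda;m)|^2 .
\]

\begin{lemma}\label{lem:maximal}
For all $q\in\N$ and $t\in\R$,
\[
\|M_{q,t}f\|_{\ell^{1,\infty}}\lesssim\alpha(q)\,\|f\|_{\ell^1}
\qquad\text{and}\qquad
\|M_{q,t}f\|_{\ell^2}^2\lesssim\beta(q)\,|z|^{1-d}\,\|f\|_{\ell^2}^2 .
\]
\end{lemma}

\begin{proof}[Proof of the weak type bound]
Let $\mu(b):=q^{-d}\max_{\lambda\in\Lambda_q}|c_q(|b|^2-\lambda)|$ for $b\in\{0,\dots,q-1\}^d$, and $\mu:=0$ elsewhere, so that $\|\mu\|_{\ell^1}=\alpha(q)$. Write $x=b+y$ with such a $b$ and $y\in q\Z^d$. Since $q\leq2R$, we have $|x|^2\geq|y|^2/4-4dR^2$. Hence
\[
|\kappa_{\lambda,R}(b+y)|\lesssim\mu(b)\,(q/R)^d\,e^{-\pi|y|^2/(2R)^2}.
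\]
Thus $M_{q,t}f\lesssim P_*(\mu*|f|)$, and the weak type of $P_*$ gives the bound.
\end{proof}

\begin{proof}[Proof of the $\ell^2$ bound]
We compare $\kappa_{\lambda,R}$ with $P_R$ by a square function. Expand $c_q(|x|^2-\lambda)$ in its finite Fourier series and apply Poisson summation. Then
\[
z^{d/2}\,\widehat{\kappa_{\lambda,R}}(\xi)=\sum_{m\in\Z^d}K(q,\lambda;m)\,e^{-\pi R^2|\xi-m/q|^2/z}.
\]
In the same way, $P_R$ has multiplier $\sum_{m\in\Z^d}e^{-\pi R^2|\xi-m/q|^2}$.

Let $m_0=m_0(\xi)$ be the lattice point with $q\xi-m_0\in[-1/2,1/2)^d$. Let $S_\lambda$ be the operator with multiplier $K(q,\lambda;m_0(\xi))$, which does not depend on $R$, and put
\[
D_{\lambda,R}f:=z^{d/2}\,\kappa_{\lambda,R}*f-P_RS_\lambda f .
\]
With $\lambda$ running over $\Lambda_q$, we have
\begin{equation}\label{eq:split}
|z|^{d/2}M_{q,t}f\leq P_*\Big[\Big(\sum_\lambda|S_\lambda f|^2\Big)^{1/2}\Big]+\Big(\sum_{R}\sum_\lambda\omega_R^2\,|D_{\lambda,R}f|^2\Big)^{1/2}.
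\end{equation}
The first term has $\ell^2$ norm $\lesssim\beta(q)^{1/2}\|f\|_{\ell^2}$, by the $\ell^2$ bound for $P_*$ and Plancherel's theorem. Since $|z|\geq1$, another use of Plancherel reduces the lemma to the multiplier estimate
\begin{equation}\label{eq:square}
\sum_R\sum_\lambda\omega_R^2\,|\widehat{D_{\lambda,R}}(\xi)|^2\lesssim\beta(q)\,|z|\qquad\text{for all }\xi .
\end{equation}

Put $\eta:=|\xi-m_0/q|$ and $\rho:=R/(q|z|)$, and note that $\operatorname{Re}(1/z)=|z|^{-2}\leq1$. Separate the term $m=m_0$ from the others. The triangle inequality in $\ell^2(\Lambda_q)$ gives
\[
\Big(\sum_\lambda|\widehat{D_{\lambda,R}}(\xi)|^2\Big)^{1/2}
\leq\beta(q)^{1/2}\Big(\big|e^{-\pi R^2\eta^2/z}-e^{-\pi R^2\eta^2}\big|+2\sum_{m\neq m_0}e^{-\pi\rho^2|q\xi-m|^2}\Big).
\]
The difference of exponentials is at most $2\pi(R\eta)^2$, and also at most $2e^{-\pi(R\eta/|z|)^2}$. So it vanishes if $\eta=0$, and otherwise it is $\lesssim\min\{R\eta,\,|z|/(R\eta)\}$. The squares of these minima sum to $O(|z|)$ over dyadic $R$.

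For the remaining sum, $|q\xi-m|\geq|m-m_0|/2$ and $e^{-\pi y^2}\lesssim y^{-d-1}$ for $y>0$. Therefore
\[
\omega_R\sum_{m\neq m_0}e^{-\pi\rho^2|q\xi-m|^2}\lesssim(1+1/\rho)^{-d-2}\rho^{-d-1}\leq\min\{\rho,1/\rho\}.
\]
The squares of these minima sum to $O(1)$ over dyadic $R$. This proves \eqref{eq:square}.
\end{proof}

\section{The arithmetic factors}\label{sec:arithmetic}

\begin{lemma}\label{lem:arithmetic}
We have $\alpha(1)=\beta(1)=1$. If $(q_1,q_2)=1$, then $\alpha(q_1q_2)\leq\alpha(q_1)\alpha(q_2)$ and $\beta(q_1q_2)\leq\beta(q_1)\beta(q_2)$. If $q=\pr^k$ with $k\geq1$, then
\[
\alpha(q)\leq3\,\nu_\pr\,q
\qquad\text{and}\qquad
\beta(q)\leq2^d\,\nu_\pr\,q^{2-d}.
\]
\end{lemma}

\begin{proof}
The case $q=1$ is clear. For coprime $q_1,q_2$ we have $c_{q_1q_2}=c_{q_1}c_{q_2}$. By the Chinese Remainder Theorem, $\Lambda_{q_1q_2}$ embeds in $\Lambda_{q_1}\times\Lambda_{q_2}$, and $K(q_1q_2,\lambda;m)=K(q_1,\lambda;m_1)K(q_2,\lambda;m_2)$ with $m_1,m_2$ independent of $\lambda$. The two product inequalities follow.

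Now let $q=\pr^k$. Opening the Ramanujan sum gives
\begin{equation}\label{eq:Gauss}
K(q,\lambda;m)=\sum_{a\in\units q}e\Big(-\frac{a\lambda}q\Big)\prod_{i=1}^d\Big[\frac1q\sum_{b\bmod q}e\Big(\frac{ab^2-m_ib}q\Big)\Big],
\end{equation}
where now $m=(m_1,\dots,m_d)$. Parseval's identity in $\lambda\in\Zmod q$ and the Gauss bound give $\beta(q)\leq q\cdot q\cdot(2/q)^d$. Trivially $\alpha(q)\leq q$. This settles the case $\nu_\pr=1$.

It remains to treat odd $\pr$ with $0\notin\Lambda_\pr$, so that $\#\Lambda_\pr=\nu_\pr\pr$. If $\pr\nmid n$ then $|c_q(n)|\leq1$. The proportion of $b$ with $|b|^2\bmod\pr\in\Lambda_\pr$ is at most $2\nu_\pr$, as one sees by fixing all coordinates but one. Hence $\alpha(q)\leq1+2\nu_\pr q\leq3\nu_\pr q$.

Next, each $\lambda\in\Lambda_q$ is a unit. Evaluating the Gauss sums in \eqref{eq:Gauss} and applying the Weil--Sali\'e bound yields
\[
|K(q,\lambda;m)|=q^{-d/2}\,\Big|\sum_{a\in\units q}\Big(\frac aq\Big)^de\Big(-\frac{a\lambda+\overline{4a}\,|m|^2}q\Big)\Big|\leq2q^{(1-d)/2}.
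\]
Since $\#\Lambda_q\leq\pr^{k-1}\#\Lambda_\pr=\nu_\pr q$, we conclude that $\beta(q)\leq4\nu_\pr q^{2-d}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:Hughes} and~\ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The condition $p>\frac{d-1}{d-2}$ says that $p'<d-1$. As the $A_r$ are positive operators, it suffices to consider finitely supported $f$. Put $\gamma(q):=\alpha(q)^{1-2/p'}\beta(q)^{1/p'}$. By \eqref{eq:domination}, Minkowski's inequality, Lemma~\ref{lem:maximal} and the Marcinkiewicz theorem,
\[
\|A^*_\radii f\|_{\ell^p}\lesssim\Big(\sum_{q=1}^\infty\gamma(q)\Big)\Big(\int_\R|1-2it|^{-(d-1)/p'}\,dt\Big)\|f\|_{\ell^p}.
\]
The integral is finite because $p'<d-1$. Lemma~\ref{lem:arithmetic} gives $\gamma(\pr^k)\lesssim\nu_\pr^{1/p}\,\pr^{k(1-d/p')}$, and $1-d/p'<0$. Summing the geometric series in $k$, we find a constant $C=C(d,p)$ such that
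\[
\sum_{q=1}^\infty\gamma(q)\leq\prod_\pr\Big(1+\sum_{k\geq1}\gamma(\pr^k)\Big)\leq\prod_\pr\Big(1+C\,\nu_\pr^{1/p}\,\pr^{1-d/p'}\Big).
\]
The last product is finite by \eqref{eq:hypothesis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hughes}]
The stated range contains $p=2$, and $A^*_\radii$ is a contraction on $\ell^\infty$. By interpolation we may therefore assume $p\leq2$. If $d=4$, every $r^2$ is odd because $2\in\good$. So we need only check \eqref{eq:hypothesis}.

For an odd good prime, {\bf G} gives $\nu_\pr\lesssim_\epsilon\pr^{\epsilon-1}$, and the summand is $\lesssim_\epsilon\pr^{\epsilon-(d-1)/p'}$. This is summable for small $\epsilon$ since $p'<d-1$. The condition $p\geq\frac d{d-(1+s)}$ says that $1-d/p'\leq-s$. Hence the summand at a bad prime is at most $\pr^{-s}$, which is summable by {\bf B}.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

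\begin{rem}
Lacunarity was never used. The dyadic scales $R$ take its place, because the radii in one dyadic block share the same Gaussians and differ only through bounded coefficients and residue classes.
\end{rem}

\begin{rem}
For $d\geq5$ and $\radii=\allradii$ we have $\nu_\pr=1$ for every prime, and \eqref{eq:hypothesis} holds exactly when $p>\frac d{d-2}$. So the argument also proves the Magyar--Stein--Wainger maximal inequality, and in this case it does not use Weil's bound. More generally, if $\nu_\pr\lesssim\pr^{-\theta}$ for some $0<\theta\leq1$, then Theorem~\ref{thm:general} gives boundedness for $p>\frac{d-\theta}{d-2}$.
\end{rem}

\begin{question}
For $d=4$ and the set of all radii with $r^2$ odd, the series \eqref{eq:hypothesis} at $p=2$ is $\sum_\pr1/\pr$, which only just diverges. Hughes \cite{Hug16} conjectures that the corresponding maximal function is bounded for $p>2$. \emph{Can the expansion of Section~\ref{sec:delta} prove this, if the moduli are not separated by the triangle inequality?}
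\end{question}

\end{document}
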